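\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathbf M}
\newcommand{\Gp}{\Gamma_p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Supercongruences modulo $p^4$ and companion forms]{The Rodriguez-Villegas supercongruences modulo $p^4$ and companion forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the supercongruence of Fuselier and McCarthy, between a truncated $_4F_3$ series and the weight four newform of level $16$, from modulus $p^3$ to modulus $p^4$. The new term is a convolution of the Fourier coefficients of that form with a divisor function. We also refine all fourteen supercongruences of Rodriguez-Villegas modulo $p^4$, and we express the exact modulus of the associated unit root congruences in terms of the splitting of the local Galois representation.
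\end{abstract}

\maketitle

\section{Introduction}

For a pair $r=(r_1,r_2)$ put $\alpha=(\alpha_1,\dots,\alpha_4):=(r_1,1-r_1,r_2,1-r_2)$. With $(x)_k$ the rising factorial, let
\[
A(k):=\prod_{i=1}^4\frac{(\alpha_i)_k}{k!},\qquad
S_r(N):=\sum_{k=0}^{N-1}A(k)
={_4F_3}\biggl[\begin{array}{cccc}r_1,&1-r_1,&r_2,&1-r_2\\ &1,&1,&1\end{array}\Big|\;1\biggr]_{N-1}.
\]
Rodriguez-Villegas \cite{RV} attached a weight four newform $f_r=\sum b(n)q^n$ to each of the fourteen unordered pairs
\begin{equation}\label{pairs}
r_1,r_2\in\{\tfrac12,\tfrac13,\tfrac14,\tfrac16\}\quad\text{or}\quad
r=(\tfrac15,\tfrac25),\ (\tfrac18,\tfrac38),\ (\tfrac1{10},\tfrac3{10}),\ (\tfrac1{12},\tfrac5{12}),
\end{equation}
and conjectured that
\begin{equation}\label{RV}
S_r(p)\equiv b(p)\pmod{p^3}.
\end{equation}
The cases $(\frac12,\frac12)$, $(\frac15,\frac25)$ and $(\frac12,\frac14)$ are due to Kilbourn \cite{Ki}, McCarthy \cite{Mc1}, and Fuselier and McCarthy \cite{FM} respectively. Long, Tu, Yui and Zudilin \cite{LTYZ} then proved all fourteen for $p>5$, and Chen \cite{Ch} has recently reproved four of them by deforming the Ap\'ery numbers. Roberts and Rodriguez-Villegas \cite{RRV} attributed the exponent $3$ to a gap in Hodge numbers. They predicted that $S_r(p^s)/S_r(p^{s-1})$ agrees with the unit root of $f_r$ modulo $p^{3s}$.

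In this paper we describe what happens beyond the exponent $3$. We first find the next $p$-adic digit in the congruences of Fuselier--McCarthy and Kilbourn, in terms of the modular forms themselves. We then find that digit in all fourteen cases, in terms of Ap\'ery-type linear forms in $1$ and $\zeta(3)$. Lastly, we determine the exact modulus of the unit root congruences. The excess over $3s$ turns out to measure how far the Galois representation of $f_r$ splits at $p$.

Section \ref{sec_Results} contains the statements. Section \ref{sec_Prelim} collects facts on harmonic sums, the $p$-adic gamma function and two modular parametrizations. In Section \ref{sec_Frob} we attach a $2\times2$ matrix to the truncated sums and identify it with a crystalline Frobenius. The main results are proved in Section \ref{sec_Proofs}, and Section \ref{sec_cr} records what remains open.

\section{Statement of Results}\label{sec_Results}

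Let $q=e^{2\pi i\tau}$ and $\eta_k=\eta(k\tau)$, where $\eta$ is the Dedekind eta function. The forms belonging to $(\frac12,\frac12)$ and $(\frac12,\frac14)$ are
\[
f_1=\eta_2^4\eta_4^4=\sum a(n)q^n,\qquad f_2=\frac{\eta_4^{16}}{\eta_2^4\eta_8^4}=\sum c(n)q^n,
\]
of levels $8$ and $16$, and $c(n)=(\frac{-4}{n})a(n)$. We write $B_n$ for the Bernoulli numbers and $\sigma_k(j)=\sum_{t\mid j}t^k$, with $\sigma_k(j)=0$ for $j\notin\Z$.

\begin{theorem}\label{thm_main}
For every odd prime $p$, the following hold modulo $p^4$:
\begin{align*}
S_{(\frac12,\frac14)}(p)&\equiv\Bigl(1+\frac{p^3B_{p-3}}4\Bigr)c(p)
+p^3\sum_{j=1}^{(p-1)/2}(-1)^j\Bigl(6\sigma_{-3}(j)-\tfrac92\sigma_{-3}(\tfrac j2)\Bigr)c(p-2j),\\
S_{(\frac12,\frac12)}(p)&\equiv\Bigl(1+\frac{p^3B_{p-3}}4\Bigr)a(p)
+p^3\sum_{j=1}^{(p-1)/2}(-1)^j\Bigl(2\sigma_{-3}(j)-\tfrac12\sigma_{-3}(\tfrac j4)\Bigr)a(p-2j).
\end{align*}
\end{theorem}

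Reducing modulo $p^3$ gives the main theorems of \cite{FM} and \cite{Ki}. The proof builds on an idea of Chen \cite{Ch}, related to work of Golyshev and Zagier \cite{GZ}: one shifts the index of an Ap\'ery-like recurrence by a multiple of $p$ and extracts a Fourier coefficient by a residue. We use a different recurrence and evaluate the inhomogeneous terms, which vanish modulo $p^3$.

Now let $r$ be any pair in \eqref{pairs} and let $p>5$. Choose $m,n\in\{0,\dots,p-1\}$ with $m\equiv-r_1$ and $n\equiv-r_2\pmod p$, and put
\begin{equation}\label{def_R}
\cR_{m,n}(y):=\frac{(1+y)_m(1+y)_n}{y^2(1-y)_m(1-y)_n}.
\end{equation}
Expand $\cR_{m,n}$ (for $i=1$) and $\bigl(y^2-(m^2+m+n^2+n)y\bigr)\cR_{m,n}$ (for $i=2$) in partial fractions as
\[
C_i+\sum_{k=0}^{p-1}\Bigl(\frac{D_{ik}}{(y-k)^2}+\frac{E_{ik}}{y-k}\Bigr).
\]
The coefficients are $p$-integral. With $H_k^{(j)}=\sum_{t=1}^kt^{-j}$, define
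\[
\Lambda_i:=C_i+\sum_{k=0}^{p-1}\Bigl(2D_{ik}\bigl(\tfrac13B_{p-3}-H_k^{(3)}\bigr)+E_{ik}H_k^{(2)}\Bigr).
\]
Summing the derivative of either rational function over the negative integers gives a linear form in $1$ and $\zeta(3)$. The number $\Lambda_i-C_i$ is this form with $\zeta(3)$ replaced by $B_{p-3}/3$.

\begin{theorem}\label{thm_14}
For each pair $r$ in \eqref{pairs} and every prime $p>5$,
\[
S_r(p)\equiv b(p)-p^3\Lambda_2\pmod{p^4}.
\]
\end{theorem}

The number $\Lambda_1$ has a different meaning. Suppose that $p\nmid b(p)$, let $\gamma\in\Z_p^*$ be the unit root of $T^2-b(p)T+p^3$, and put
\[
\nu(s):=\min_{N\ge1}\ \ord_p\bigl(S_r(Np^s)-\gamma\,S_r(Np^{s-1})\bigr)\qquad(s\ge1).
\]
Let $d$ be the least common denominator of $r_1,r_2$ and let $K=\Q(\zeta_d)$. Let $\rho:G_\Q\to\mathrm{GL}_2(\Z_p)$ be the representation attached to $f_r$, and let $G_p$ be a decomposition group at $p$. We say that a representation \emph{splits} if it is a direct sum of two characters. Consider the condition
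\begin{equation}\label{irr}
\rho\bmod p\ \text{ is absolutely irreducible on }G_K.
\end{equation}
By \cite{Ri}, it holds for all but finitely many $p$ in the thirteen cases without complex multiplication. Under \eqref{irr} the lattice underlying $\rho$ is unique up to scaling, and we set
\[
e:=\sup\{j\ge0:\ \rho|_{G_p}\bmod p^j\text{ splits}\}.
\]
By Gross \cite{Gr} and Coleman--Voloch \cite{CV}, $e\ge1$ exactly when $f_r$ has a companion form modulo $p$, of weight $p-3$.

\begin{theorem}\label{thm_exact}
Let $r$ be a pair in \eqref{pairs} and let $p>5$ be a prime with $p\nmid b(p)$. There is $e^*\in\{0,1,\dots,\infty\}$ such that
\[
\nu(s)=3s+e^*\ \text{ for }s>e^*,\qquad \nu(s)\ge4s\ \text{ for }s\le e^*.
\]
Moreover:
\begin{enumerate}
\item $e^*=\infty$ if and only if $\rho|_{G_p}$ splits over $\Q_p$;
\item if \eqref{irr} holds and $p>2d$, then $e^*=e$;
\item if \eqref{irr} holds, then $e\ge1$ if and only if $p\mid\Lambda_1$.
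\end{enumerate}
\end{theorem}

The lower bound $3s$ is the one predicted in \cite{RRV}; our concern is the exact value. The principle that a Frobenius-stable Hodge line improves a congruence appears, for the modulus $p^{2s}$, in work of Beukers and Vlasenko \cite{BV} and Fu \cite{Fu}.

For the series of Fuselier and McCarthy the side conditions can be dropped. Let $\mathcal A_n=1,5,73,\dots$ and $\mathcal B_n=0,6,\frac{351}4,\dots$, for $n\ge0$, be Ap\'ery's sequences, with $\mathcal B_n/\mathcal A_n\to\zeta(3)$.

\begin{cor}\label{cor_FM}
Let $r=(\frac12,\frac14)$ and let $p>5$ be a prime with $p\nmid c(p)$. Then \eqref{irr} holds, $e^*=e$, and the following are equivalent:
\begin{enumerate}
\item $S_r(pN)\equiv\gamma\,S_r(N)\pmod{p^4}$ for all $N\ge1$;
\item $f_2$ has a companion form modulo $p$;
\item $3\mathcal B_{(p-1)/2}\equiv B_{p-3}\,\mathcal A_{(p-1)/2}\pmod p$.
\end{enumerate}
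\end{cor}

The case with complex multiplication is $r=(\frac13,\frac14)$. There $\gamma=-\Gp(\frac13)^9$ for $p\equiv1\pmod3$, where $\Gp$ is Morita's gamma function. See \cite[\S1]{Zu}, where a stronger form of the congruence in this case is also discussed.

\begin{cor}\label{cor_CM}
Let $r=(\frac13,\frac14)$ and let $p\equiv1\pmod3$ be prime. For all $N,s\ge1$,
\[
S_r(Np^s)\equiv-\Gp(\tfrac13)^9\,S_r(Np^{s-1})\pmod{p^{4s}}.
\]
\end{cor}

\section{Preliminaries}\label{sec_Prelim}

\subsection{Harmonic Sums and the $p$-adic Gamma Function}
Let $p\ge5$. We use the classical congruences of Wolstenholme and Glaisher \cite{Gl},
\begin{equation}\label{harm}
H^{(1)}_{p-1}\equiv0,\quad H^{(2)}_{p-1}\equiv\tfrac23pB_{p-3}\pmod{p^2},\qquad H^{(3)}_{p-1}\equiv0\pmod p,
\end{equation}
and $\binom{kp+p-1}{p-1}\equiv1-\frac13k(k+1)p^3B_{p-3}\pmod{p^4}$. The last one gives
\[
\Gp(kp)\equiv\Gp(p)^k\bigl(1-\tfrac19(k^3-k)p^3B_{p-3}\bigr)\pmod{p^4},
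\]
first for integers $k\geq 0$ and then for $k\in\Z_p$ by continuity. So if $x_i\in p\Z_p$ and $n_i\in\Z$ satisfy $\sum n_ix_i=0$, then
\begin{equation}\label{balanced}
\prod\Gp(x_i)^{n_i}\equiv1-\tfrac19B_{p-3}\sum n_ix_i^3\pmod{p^4}.
\end{equation}
Since $B_{p-3}(\frac14)=B_{p-3}(\frac34)=\frac12(4^{4-p}-2^{4-p})B_{p-3}$, summing $t^{p-4}$ by Bernoulli polynomials gives
\begin{equation}\label{quarter}
H^{(3)}_{\lfloor p/4\rfloor}\equiv-9B_{p-3}\pmod p.
\end{equation}

Recall that $\Gp(x+1)/\Gp(x)$ equals $-x$ if $x$ is a unit and $-1$ otherwise. The product $\Gp(x)\Gp(1-x)$ is a sign depending only on $x$ modulo $p$. For $x\in p\Z_p$ and $p\nmid k$ we have
\begin{equation}\label{mult}
\prod_{j=0}^{k-1}\frac{\Gp(x+j/k)}{\Gp(j/k)}=(k^{p-1})^{-kx/p}\,\Gp(kx).
\end{equation}

Let $\langle x\rangle$ denote the fractional part. For a pair in \eqref{pairs}, McCarthy's function ${}_4G_4$ \cite{Mc2}, with upper parameters $\alpha$, lower parameters $1$ and argument $1$, is
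\begin{equation}\label{def_G}
G(p):=\frac1{1-p}\sum_{a=0}^{p-2}\Gp\bigl(\tfrac a{p-1}\bigr)^4\prod_{i=1}^4
\frac{\Gp(\langle\alpha_i-\frac a{p-1}\rangle)}{\Gp(\alpha_i)}(-p)^{-\lfloor\alpha_i-\frac a{p-1}\rfloor}.
\end{equation}
By the Gross--Koblitz formula this is the finite hypergeometric sum $H_p$ of \cite{LTYZ}.

\begin{theorem}[{\cite[Theorem 2]{LTYZ}}]\label{thm_LTYZ}
For $p>5$ we have $G(p)=b(p)+\chi(p)p$, where $\chi$ is the Dirichlet character of order at most two given by $\chi(p)=\prod_i\Gp(\alpha_i)=(-1)^{m+n}$.
\end{theorem}

\subsection{Rising Factorials}
For $\beta\in\Z_p$ let $[\beta]\in\{0,\dots,p-1\}$ be its residue, and let $\beta'=(\beta+[-\beta])/p$ be Dwork's dash \cite{Dw}. Note that $(1-\beta)'=1-\beta'$.

\begin{lemma}\label{lem_R}
For $\beta\in\Z_p$ and $0\le a<p$ there is $R_{\beta,a}(y)\in\Z_p[[y]]$, with coefficients continuous in $\beta$, such that for $k\ge0$ and $y\in p\Z_p$,
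\[
\frac{(\beta)_{a+pk}}{(a+pk)!}=R_{\beta,a}(pk)\frac{(\beta')_k}{k!},\qquad
R_{\beta,a}(y)=\frac{\Gp(\beta+y)}{\Gp(\beta)\Gp(y)}\cdot\frac{(\beta+y)_a}{(1+y)_a}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $a=0$. If $\beta$ is a positive integer, then $(\beta)_{pk}/(pk)!=\prod_{0<j<\beta}(1+pk/j)$, and we take $R_{\beta,0}=\prod_{0<j<\beta,\,p\nmid j}(1+y/j)$. The power sums of $(\Z/p^s)^*$ are divisible by $p^{s-1}$. By Newton's identities, the product of $1+y/j$ over a reduced residue system modulo $p^s$ therefore tends to $1$ coefficientwise as $s\to\infty$. Hence $R_{\beta,0}$ extends continuously to $\beta\in\Z_p$, and both identities persist.
\end{proof}

For $r\in\Z_p^2$ put $R_a:=\prod_iR_{\alpha_i,a}$. Call $r$ \emph{terminating} if $r_1,r_2\in\Z_{\le0}$; such pairs are dense in $\Z_p^2$. For terminating $r$ write $\cR_r:=\cR_{-r_1,-r_2}$, as in \eqref{def_R}. With $\Pi(x):=\prod_i(x+\alpha_i)$ we have $(x+1)^4\cR_r(x+1)=\Pi(x)\cR_r(x)$. Also $R_0(y)$ is the product of those factors $(j+y)/(j-y)$ of $\cR_r(y)$ with $p\nmid j$. Hence
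\begin{equation}\label{RR}
R_a(px)\,\cR_{r'}(x)=p^2\,\cR_r(a+px).
\end{equation}
The coefficients of $(-1)^{r_1+r_2}\cR_r(x)$ at infinity are integers, and they are polynomials in $r$, as one sees by taking logarithms. By continuity we obtain, for every $r\in\Z_p^2$, a series
\begin{equation}\label{Ahat}
\widehat A(x)=x^{-2}(1-\lambda x^{-1}+\cdots)\in\Z_p[[1/x]],\qquad(x+1)^4\widehat A(x+1)=\Pi(x)\widehat A(x),
\end{equation}
where $\lambda:=r_1(1-r_1)+r_2(1-r_2)$.

\subsection{Two Modular Parametrizations}\label{sub_mod}
Let $\varrho\in\{\frac12,\frac14\}$, $\kappa=\varrho(1-\varrho)$ and $\theta=y\,d/dy$. The function $\phi={}_2F_1(\varrho,1-\varrho;1;\frac y{y-1})$ satisfies $\theta^2\phi+I\phi=0$ with $I=\kappa y/(1-y)^2$. Put $E=\phi^4/(1-y)$. The inversion formulas of Jacobi and Ramanujan (see \cite{BBG}) say that $\phi\log q$ is a second solution, where
\begin{equation}\label{param}
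\begin{aligned}
y&=-16\,\eta_4^8/\eta_1^8,& E&=\eta_2^{16}/\eta_4^8&&(\varrho=\tfrac12),\\
y&=-64\,\eta_2^{24}/\eta_1^{24},& E&=\eta_1^{16}/\eta_2^8&&(\varrho=\tfrac14).
\end{aligned}
\end{equation}
We also need the Eisenstein series expansions
\begin{equation}\label{eis}
\frac{\eta_1^{16}}{\eta_2^8}=1+16\sum_{j\ge1}\bigl(16\sigma_3(\tfrac j2)-\sigma_3(j)\bigr)q^j,\qquad
\frac{\eta_2^{16}}{\eta_1^8}=\sum_{j\ge1}\bigl(\sigma_3(j)-\sigma_3(\tfrac j2)\bigr)q^j.
\end{equation}

Products of two solutions are killed by $\theta^3+2(I\circ\theta+\theta\circ I)$. Composing this operator on both sides with $1-y$ gives
\[
\mathcal L:=\theta^3-y(2\theta+1)(\theta^2+\theta+1-2\kappa)+y^2(\theta+1)^3.
\]
The Wronskian of $\phi$ and $\phi\log q$ is constant, so $q\,d/dq=\phi^2\theta$. With $\Theta:=\phi^2/(1-y)$ it follows that
\begin{equation}\label{bol}
\Theta\,\frac{dy}y=E\,\frac{dq}q,\qquad\Bigl(q\frac d{dq}\Bigr)^3\circ\Theta^{-1}=E\,\mathcal L,
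\end{equation}
since the last two operators have the same kernel and the same leading coefficient.

\section{The Frobenius Matrix}\label{sec_Frob}

In this section $r$ is a pair in \eqref{pairs} and $p>5$. Thus $\alpha'$ is a permutation of $\alpha$, and $A(k)$ is a nonzero element of $\Z_p$.

\subsection{An Operator on Power Series}
Let $\cO$ be the ring of series in $\Q_p[[x]]$ converging for $|x|<p$. Following Dwork's method, we define
\begin{gather*}
\psi h(x):=\sum_{a=0}^{p-1}h(a+px)R_a(px),\qquad\widetilde\psi Q(x):=p^4R_0(px)Q(px),\\
\Delta Q(x):=\Pi(x)Q(x+1)-x^4Q(x).
\end{gather*}
Both $\psi$ and $\widetilde\psi$ map the Tate algebra $\Q_p\langle x\rangle$ into $\cO$. Lemma \ref{lem_R} and telescoping give
\begin{equation}\label{sums}
\sum_{k<pN}h(k)A(k)=\sum_{k<N}\psi h(k)A(k),\qquad\sum_{k<N}\Delta Q(k)A(k)=N^4A(N)Q(N).
\end{equation}
An element of $\cO$ is determined by its values at the non-negative integers, so $\psi\Delta=\Delta\widetilde\psi$.

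Put $h_1=1$ and $h_2=x^2+\lambda x$, and let $\res(h)$ be the coefficient of $x^{-1}$ in $h\widehat A$. By \eqref{Ahat}, $\widehat A\,\Delta Q$ is the forward difference of $x^4\widehat AQ$. Hence $\res$ vanishes on $\Delta\cO$. It also vanishes on $h_1$ and $h_2$, while $\res(x)=1$.

\begin{lemma}\label{lem_red}
Every $h\in\cO$ is uniquely of the form $uh_1+vh_2+\res(h)x+\Delta Q$ with $u,v\in\Q_p$ and $Q\in\cO$. If $h=x^j$ with $j\ge3$, then $u$, $v$ and the coefficients of $Q$ lie in $L_j^{-1}\Z_p$, where $L_j=\mathrm{lcm}(1,\dots,j-1)$.
\end{lemma}

\begin{proof}
The polynomial part of $x^j\widehat A$ lies in $\Z_p[x]$ and has degree $j-2$. Using falling factorials, we write it as the forward difference of some $P\in L_j^{-1}\Z_p[x]$ of degree $j-1$. Let $Q$ be the polynomial part of $P/(x^4\widehat A)$. Then $x^4\widehat AQ=P+O(x)$, so $(x^j-\Delta Q)\widehat A=O(1)$. Thus $x^j-\Delta Q$ has degree at most $2$, which gives the decomposition of $x^j$ and the bound.

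For polynomials the decomposition is unique, since $\Delta x^j=(j+2)x^{j+3}+\cdots$. As $|L_j|_p^{-1}\le j$, the map $h\mapsto(u,v,Q)$ extends continuously to $\cO$. Existence and uniqueness follow by density.
\end{proof}

\begin{lemma}\label{lem_coef}
For every polynomial $h$ we have $\res(\psi h)=\chi(p)p\res(h)$. If $\psi h_i=\sum_jg_j(px)^j$, then $g_j\in\Z_p$ and
\[
g_2\equiv p\Lambda_i\pmod{p^2},\qquad g_3\equiv0\pmod p.
\]
\end{lemma}

\begin{proof}
Integrality is clear from Lemma \ref{lem_R}. The other assertions make sense for all $r\in\Z_p^2$, if $\res(\psi h)$ is formed with $r'$ and $\chi(p)$ is read as $(-1)^{m+n}$. By continuity we may assume that $r$ is terminating. Then \eqref{RR} gives
\[
\psi h(x)\,\cR_{r'}(x)=p^2\sum_{a=0}^{p-1}(h\cR_r)(a+px).
\]
Sum the residues in the disc $|x|\le1$. The left side gives $(-1)^{r_1'+r_2'}\res(\psi h)$. The right side gives $p$ times the sum of all finite residues of $h\cR_r$, that is, $(-1)^{r_1+r_2}p\res(h)$. The two signs differ by $(-1)^{m+n}$, which proves the first assertion.

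Put $g(y)=\sum g_jy^j$, and suppose first that $r=(-m,-n)$. Then $r'=(0,0)$ and $g(y)=y^2\sum_a(h_i\cR_{m,n})(y+a)$. Writing $t_j(k)=\sum_{0\le a<p,\,a\ne k}(a-k)^{-j}$, we obtain
\[
g_2=pC_i+\sum_k\bigl(D_{ik}t_2(k)+E_{ik}t_1(k)\bigr),\qquad g_3=-\sum_k\bigl(2D_{ik}t_3(k)+E_{ik}t_2(k)\bigr).
\]
Now $t_j(k)=H^{(j)}_{p-1}+\sum_{l=1}^k\bigl((-l)^{-j}-(p-l)^{-j}\bigr)$. By \eqref{harm} we have $p\mid t_3(k)$ and
\[
t_1(k)\equiv pH_k^{(2)},\qquad t_2(k)\equiv2p\bigl(\tfrac13B_{p-3}-H_k^{(3)}\bigr)\pmod{p^2}.
\]
This proves the congruences for $r=(-m,-n)$.

Any other terminating pair is reached by repeatedly replacing an entry $-l$ by $-l-p$. By \eqref{RR}, such a step multiplies $R_a(y)$ by
\[
\frac{(y+a+l+1)_p}{(y+a-l-p)_p}\cdot\frac{y-j}{y+j}
\]
for some multiple $j$ of $p$ independent of $a$. Put $z=y^p-y$ and work in $(\Z/p^2)((y))$. The two rising factorials are monic and congruent to $z$ modulo $p$. So the steps together multiply $R_a$ by $1+p\,\pi(y+a)/z+pc_1/y$, where $\pi$ is a polynomial of degree less than $p$ and $c_1$ is a constant. They also change $h_i(x)$ by $pc_2x$ for a constant $c_2$. Hence $g$ changes by $py^2$ times
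\[
z^{-1}\,\mathrm{Tr}(\pi h_i\cR_{m,n})+c_1y^{-1}\,\mathrm{Tr}(h_i\cR_{m,n})+c_2\,\mathrm{Tr}(y\cR_{m,n}),
\]
where $\mathrm{Tr}\,F=\sum_{a\in\F_p}F(y+a)$ is computed modulo $p$.

We have $\mathrm{Tr}\,(y-k)^{-1}=-z^{-1}$ and $\mathrm{Tr}\,(y-k)^{-2}=z^{-2}$. Also $\mathrm{Tr}\,y^j=0$ for $0\le j<p-1$, and $\mathrm{Tr}\,y^{p-1}=-1$. The displayed expression is therefore a linear combination of $z^{-1}$, $z^{-2}$, $z^{-3}$, $y^{-1}z^{-1}$ and $y^{-1}z^{-2}$. Its expansion involves only exponents congruent to $-1$, $-2$ or $-3$ modulo $p-1$, so it has no constant term. Thus $g_2$ is unchanged modulo $p^2$, and $g_3$ is unchanged modulo $p$.
\end{proof}

\begin{prop}\label{prop_M}
For $i=1,2$ we have $\psi h_i=u_ih_1+v_ih_2+\Delta Q_i$, where $u_i,v_i\in\Z_p$ and $Q_i\in\cO$ has coefficients in $p^4\Z_p$. Furthermore,
\[
v_i\equiv p^3\Lambda_i\pmod{p^4},\qquad u_1+v_2=b(p).
\]
\end{prop}

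\begin{proof}
By Lemma \ref{lem_coef}, $\res(\psi h_i)=0$ and $g_jp^j/L_j\in p^4\Z_p$ for all $j\ge3$. So Lemma \ref{lem_red} gives the decomposition, with $v_i\equiv g_2p^2\pmod{p^4}$. It remains to compute the trace. Since $\res(\psi x)=\chi(p)p$, the trace of $\psi$ on $V:=\cO/\Delta\cO$ is $u_1+v_2+\chi(p)p$. By Theorem \ref{thm_LTYZ} we must show that it equals $G(p)$.

The operators $\psi$ and $\widetilde\psi$ are completely continuous on $\Q_p\langle x\rangle$, so their traces are the sums of their nonzero eigenvalues \cite{Se}. Their images lie in $\cO$, so the Riesz decomposition at a nonzero eigenvalue restricts to $\cO$. The exact sequence $0\to\cO\xrightarrow{\Delta}\cO\to V\to0$ therefore gives $\mathrm{tr}(\psi|V)=\mathrm{tr}\,\psi-\mathrm{tr}\,\widetilde\psi$. Put $x_a=a/(1-p)$. The $a$-th summand of $\psi$ is triangular in the basis $(x-x_a)^j$, with diagonal entries $p^jR_a(px_a)$. Hence
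\begin{equation}\label{trace}
\mathrm{tr}(\psi|V)=\frac1{1-p}\Bigl(\sum_{a=0}^{p-1}R_a(px_a)-p^4\Bigr).
\end{equation}

By Lemma \ref{lem_R} and the functional equations of $\Gp$,
\[
R_a(px_a)=\Gp(-x_a)^4\prod_i\frac{\Gp(\alpha_i+x_a)}{\Gp(\alpha_i)}\prod_{i:\,a>[-\alpha_i]}p(\alpha_i'+x_a).
\]
We have $p(\alpha_i'+x_a)=\alpha_i+x_a+[-\alpha_i]-a$, and $\alpha_i+x_a$ lies in the real interval $(-1,1)$. So if $a\ne[-\alpha_i]$, then $a>[-\alpha_i]$ is equivalent to $\alpha_i'+x_a<0$. The case $a=[-\alpha_i]$ occurs exactly when $p\mid\alpha_i+x_a$, and then $p(\alpha_i'+x_a)=\alpha_i+x_a$. Since $\alpha'$ is a permutation of $\alpha$, the last product above equals
\[
\prod_{\alpha_i+x_a<0}p(\alpha_i+x_a)\Big/\prod_{\substack{\alpha_i+x_a<0\\ p\,\mid\,\alpha_i+x_a}}(\alpha_i+x_a)
=\prod_{\alpha_i+x_a<0}\frac{-p\,\Gp(\alpha_i+x_a+1)}{\Gp(\alpha_i+x_a)}.
\]
Thus $R_a(px_a)$ is the $a$-th summand of \eqref{def_G} for $a\le p-2$, and it equals $p^4$ for $a=p-1$. So \eqref{trace} equals $G(p)$.
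\end{proof}

\subsection{Cohomological Interpretation}
Let $Y$ be the scheme over $\Z[1/d]$ defined by $x_1x_2x_3x_4=1$ with all $1-x_i$ invertible. Let $U\to Y$ be the \'etale cover $y_i^d=1-x_i$, on which $\mu_d^4$ acts.

Choose a smooth projective toric compactification of the torus $x_1x_2x_3x_4=1$ on which every $x_i$ is a morphism to $\mathbb P^1$, and blow up the identity. Any three of the $x_i$ form a basis of the character lattice, so the complement of $Y$ is now a relative normal crossings divisor. The normalization in $U$ is a tame Kummer cover. An equivariant toroidal resolution of it gives a smooth projective $X\supset U$ over $\Z[1/d]$, with $\mu_d^4$-action and relative strict normal crossings boundary. In particular, the de Rham cohomology of $U_{\Q_p}$ agrees with the Monsky--Washnitzer cohomology of $U_{\F_p}$ \cite{BC}.

Let $\Sigma=\{\langle j\alpha\rangle:j\in(\Z/d)^*\}$. Each $\beta\in\Sigma$ is a permutation of $\alpha$ with $\beta_1+\beta_2=\beta_3+\beta_4=1$, and $\Sigma$ is stable under $\beta\mapsto\beta'$ and $\beta\mapsto1-\beta$. Put
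\[
\Phi_\beta=\prod_i(1-x_i)^{-\beta_i}:=\prod_iy_i^{-d\beta_i},\qquad
\Omega=\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}\wedge\frac{dx_3}{x_3},\qquad\omega_\beta=\Phi_\beta\Omega.
\]
On a cohomology group, a subscript $\beta$ denotes the part on which $\mu_d^4$ acts as it does on $\Phi_\beta$, with coefficients extended if necessary. Let $\M_\beta$ be the weight three part of $H^3(U)_\beta$, which is the image of $H^3(X)_\beta$. Put $\M=\bigoplus_{\beta\in\Sigma}\M_\beta$. As $\Sigma$ is a Galois orbit, the \'etale realization of $\M$ is a representation of $G_\Q$ over $\Q_p$. We normalize $\rho$ so that geometric Frobenius at $\ell$ has trace $b(\ell)$; splitting does not depend on this choice.

\begin{lemma}\label{lem_gal}
We have $\dim H^3(U)_\beta=3$, and $\M_\beta\cong\rho|_{G_K}$ over $\overline\Q_p$. The Hodge types of $\M_\beta$ are $(3,0)$ and $(0,3)$, and $\omega_\beta$ spans the first.
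\end{lemma}

\begin{proof}
Consider a prime of $K$ above $\ell\equiv1\pmod d$, with $\ell>5$ and $\ell\ne p$. Over $\overline\F_\ell$, the complex $R\Gamma_c(U)_\beta$ is the stalk at $1$ of the multiplicative convolution of four Kummer sheaves in $1-x$. This is a hypergeometric sheaf of type $(4,4)$ with disjoint characters. By \cite[Theorem 8.4.2]{Ka}, the cohomology lies in degree $3$ and has dimension $3$. The trace of Frobenius on it is
\[
-\sum_{x\in Y(\F_\ell)}\prod_i\overline{\chi_i}(1-x_i)=\frac{-1}{\ell-1}\sum_\xi\prod_iJ(\overline\xi,\overline{\chi_i})
=\frac{-1}{\ell-1}\sum_\xi\prod_i\frac{g(\chi_i\xi)g(\overline\xi)}{g(\chi_i)}.
\]
Here $\chi_i$ is the $d\beta_i$-th power of a fixed character of order $d$, the sum runs over the characters $\xi$ of $\F_\ell^*$, and $J$ and $g$ are Jacobi and Gauss sums. By \cite[Lemma 3.3]{Mc2} this trace is $G(\ell)=b(\ell)+\chi(\ell)\ell$. Chebotarev's theorem and Poincar\'e duality show that $\M_\beta$ has semisimplification $\rho|_{G_K}$.

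Without complex multiplication, $\rho|_{G_K}$ is irreducible \cite{Ri}. With complex multiplication, it is a sum of two distinct characters exchanged by complex conjugation. The conjugate of $\M_\beta$ is $\M_{1-\beta}$, which the coordinate permutation $(12)(34)$ identifies with $\M_\beta$. So both characters are subrepresentations, and $\M_\beta$ is semisimple.

On the compactification of $Y$, the multivalued form $\omega_\beta$ has order greater than $-1$ along every boundary divisor. Indeed, its order is $-\beta_i$ along $x_i=1$ and $0$ along the exceptional divisor. Along a toric divisor, $\Omega$ has a simple pole and $\Phi_\beta$ vanishes, because some $x_i$ has a pole. So $\omega_\beta$ is square integrable, hence holomorphic on $X$. The conjugate of $\omega_{1-\beta}$ supplies the type $(0,3)$.
\end{proof}

The kernel of $H^3(X)\to H^3(U)$ comes from $H^1$ of the boundary components, so it has types $(2,1)$ and $(1,2)$. The image of $\bigoplus_\beta H^3_c(U)_\beta$ in $H^3(X)$ is dual to $\M$, so it has types $(3,0)$ and $(0,3)$ and maps isomorphically onto $\M$. In this way we regard $\M$ as a subspace of $H^3(X)$. It is the $\Sigma$-part of the kernel of restriction to the boundary components, so the comparison isomorphisms respect it.

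Let $\theta_i=x_i\,\partial/\partial x_i$, acting on functions of four independent variables. Let $\varphi$ be the crystalline Frobenius.

\begin{lemma}\label{lem_iota}
The formula $\iota_\beta(h)=\bigl[(h(\theta_1)\Phi_\beta)|_U\,\Omega\bigr]$ defines an isomorphism $V\to H^3_{\rm dR}(U_{\Q_p})_\beta$. It maps the span of $h_1,h_2$ onto $\M_\beta$, and
\begin{equation}\label{equiv}
p^3\varphi^{-1}\iota_\beta(h)=\iota_{\beta'}(\psi h).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\theta_i(\theta_i-1)\cdots(\theta_i-j+1)\Phi_\beta=(\beta_i)_j\Bigl(\frac{x_i}{1-x_i}\Bigr)^j\Phi_\beta.
\]
So any series in $\theta_1,\dots,\theta_4$ converging on the open polydisc of radius $p$ sends $\Phi_\beta$ to an overconvergent function. The exact $3$-forms on $U$ are the sums of forms $(\theta_i-\theta_j)(g)\,\Omega$. Hence in cohomology we may replace every $\theta_i$ in such a series by $\theta_1$. From $\theta_i\Phi_\beta=x_i(\theta_i+\beta_i)\Phi_\beta$ we get
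\[
Q(\theta_1)\theta_1\theta_2\theta_3\theta_4\Phi_\beta=x_1x_2x_3x_4\,Q(\theta_1+1)\prod_i(\theta_i+\beta_i)\Phi_\beta.
\]
Thus $\iota_\beta(\Delta Q)=0$, and $\iota_\beta$ is defined on $V$.

Suppose that $h$ is a polynomial of degree at most $2$ and $\iota_\beta(h)=0$ in algebraic de Rham cohomology. For $g\in\Q_p[x_i^{\pm1},(1-x_i)^{-1}]$ and large $k$, the coefficient of $(x_1x_2x_3x_4)^k$ in $g\Phi_\beta$ is $A(k)$ times a rational function of $k$. The operators $\theta_i-\theta_j$ kill these coefficients, and multiplication by $1-x_1x_2x_3x_4$ takes their difference in $k$. Hence $h=\Delta Q$ for a rational function $Q$. Suppose that $k_0$ and $k_1$ were the first and last poles of $Q$ in one class modulo $\Z$. Regularity of $\Delta Q$ would force $k_1=0$ and $\Pi(k_0-1)=0$, which is impossible as $\alpha_i\notin\Z$. So $Q$ is a polynomial, and $h=0$. Thus $\iota_\beta$ is injective, and it is bijective by Lemma \ref{lem_gal}.

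Let $F$ be the Frobenius lift with $F^*x_i=x_i^p$. Comparing Taylor coefficients by Lemma \ref{lem_R}, we obtain the one-variable identity
\[
h(\theta_i)(1-x_i)^{-\beta_i}=\sum_{a=0}^{p-1}x_i^a\,F^*\Bigl(h(a+p\theta_i)R_{\beta_i,a}(p\theta_i)(1-x_i)^{-\beta_i'}\Bigr).
\]
Multiply these identities for $i=1,\dots,4$, with $h$ replaced by $1$ for $i>1$. Restrict to $U$ and apply the trace map $F_*=p^3\varphi^{-1}$. For $0\le a_i<p$, this map kills $\prod x_i^{a_i}\,F^*(g)\,\Omega$ unless all the $a_i$ are equal, in which case it gives $g\,\Omega$. This proves \eqref{equiv}.

Finally, take $j\ge1$ with $p^j\equiv1\pmod d$. The eigenvalues of $F_*^j$ on $\M_\beta$ have complex absolute value $p^{3j/2}$ \cite{KM}, whereas $\res\circ\,\psi^j=\pm p^j\res$. So $\res$ vanishes on the plane $\iota_\beta^{-1}\M_\beta$, which is therefore spanned by $h_1$ and $h_2$.
\end{proof}

To compare lattices we need one cup product.

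\begin{lemma}\label{lem_cup}
We have $\langle\iota_\beta(h_2),\omega_{1-\beta}\rangle=\pm d^4$, with a sign independent of $\beta$.
\end{lemma}

\begin{proof}
Both classes are defined over $\Q$, so we may work over $\mathbb C$. Put $t=x_1x_2$. Then $U$ is birational to the smooth projective family $C_t\times C_{1/t}$ over $\mathbb P^1\setminus\{0,1,\infty\}$, where $C_t\subset\mathbb P^1\times\mathbb P^1$ is the curve $(1-y_1^d)(1-y_2^d)=t$. The added points have stabilizers on which our character is nontrivial, so they do not affect the $\beta$-part.

On $C_t$ consider the holomorphic form $\xi$ and its Gauss--Manin derivative $\dot\xi=\nabla_{t\,d/dt}\,\xi$, given by
\[
\xi=(1-x_1)^{-\beta_1}(1-x_2)^{-\beta_2}\frac{dx_1}{x_1},\qquad\dot\xi=\frac{\beta_2x_2}{1-x_2}\,\xi.
\]
Let $\zeta,\dot\zeta$ be their analogues on $C_{1/t}$, and let a star indicate that $\beta$ is replaced by $1-\beta$. The poles of $\dot\xi$ are the $d$ points above $x_2=1$, each ramified of order $d$. With $w=1-x_2$, the leading term of $\xi^*\int\dot\xi$ there is $-(1-t)^{-1}dw/w$. Therefore
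\begin{equation}\label{curve}
\langle\dot\xi,\xi^*\rangle=d^2/(t-1).
\end{equation}

Up to a common sign, our two classes are represented by
\[
\varpi=(\dot\xi\otimes\dot\zeta+\lambda\,\dot\xi\otimes\zeta)\frac{dt}t,\qquad\varpi^*=\xi^*\otimes\zeta^*\,\frac{dt}t.
\]
They have weight three, so they lie in the parabolic cohomology of the base with coefficients in $H^1(C_t)\otimes H^1(C_{1/t})$. Up to a universal sign, their cup product is given by the usual formula
\[
\sum_{P\in\{0,1,\infty\}}\mathrm{Res}_P\Bigl\langle\varpi,\int_P^t\varpi^*\Bigr\rangle,
\]
where the integral is taken in a flat frame. The periods of $\xi$ satisfy Gauss's equation with parameters $(\beta_1,\beta_2;1)$. Its exponents are $0,0$ at $t=0$ and at $t=1$, and $\beta_1,\beta_2$ at infinity. So at $P=0$ and $P=\infty$ one tensor factor grows at most logarithmically, while the other decays like a positive power. The integrals converge and these two residues vanish.

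Near $t=1$ the periods of $\xi$ and $\xi^*$ are $O(\log(t-1))$, and $\dot\xi=\xi_0/(t-1)+O(\log(t-1))$ with $\xi_0$ flat. By \eqref{curve}, $\langle\xi_0,\xi^*\rangle\to d^2$ as $t\to1$. Likewise $\dot\zeta=-\zeta_0/(t-1)+O(\log(t-1))$ with $\langle\zeta_0,\zeta^*\rangle\to d^2$. Hence $\langle\xi_0\otimes\zeta_0,\int_1^t\varpi^*\rangle\sim d^4(t-1)$. All other terms contribute only powers of $\log(t-1)$, so the residue at $1$ is $-d^4$.
\end{proof}

\begin{prop}\label{prop_split}
We have $u_1v_2-u_2v_1=p^3$. Suppose that $p\nmid b(p)$. Then $v_1=0$ if and only if $\rho|_{G_p}$ splits over $\Q_p$. If \eqref{irr} also holds, then $\ord_pv_1=3+e$.
\end{prop}

\begin{proof}
Consider the bilinear form $\langle\iota_\beta(h),\iota_{1-\beta}(\tilde h)\rangle$ on the span of $h_1,h_2$. It is alternating, because the cup product is alternating and the automorphism $(12)(34)$ exchanges $\iota_\beta$ and $\iota_{1-\beta}$. By Lemma \ref{lem_cup} it is nonzero and independent of $\beta$. The map $p^3\varphi^{-1}$ multiplies cup products by $p^3$, so \eqref{equiv} gives the determinant. Inverting the matrix, we obtain
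\begin{equation}\label{phiomega}
\varphi(\omega_{\beta'})=v_2\,\omega_\beta-v_1\,\iota_\beta(h_2).
\end{equation}

Since $3\le p-2$, the following facts are available \cite{FL,FoM,Fa}. Fontaine--Laffaille modules with weights in $[0,3]$ form an abelian category, whose morphisms are strict for the filtration. They embed exactly and fully faithfully into $\Z_p[G_p]$-modules. Under this embedding, $H^3_{\rm dR}(X/\Z_p)$ corresponds to $H^3_{\text{\'et}}(X_{\overline\Q},\Z_p)$.

Let $L$ and $T$ be the intersections of $\M$ with the torsion-free quotients of these two groups. They correspond to each other, and $L=\bigoplus L_\beta$. The form $\omega_\beta$ is regular on $X_{\Q}$ and nowhere zero on $U_{\F_p}$, so it generates $H^0(X_{\Z_p},\Omega^3)_\beta=\mathrm{Fil}^3L_\beta$. By strictness, $L/\mathrm{Fil}^3L=\mathrm{gr}^0L$ is saturated in $H^3(X_{\Z_p},\cO_X)$ modulo torsion. By Serre duality, pairing with $\omega_{1-\beta}$ therefore maps $L_\beta/\mathrm{Fil}^3L_\beta$ isomorphically onto $\Z_p$. Now \eqref{phiomega} and Lemma \ref{lem_cup} show that, for $j\geq 0$,
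\begin{equation}\label{stable}
p^{-3}\varphi(\mathrm{Fil}^3L)\subset\mathrm{Fil}^3L+p^jL\quad\Longleftrightarrow\quad p^{3+j}\mid v_1.
\end{equation}

Let $p\nmid b(p)$. The unit root part $L^0$ of $L$ has half the rank of $L$. As $\varphi$ kills $\mathrm{Fil}^3L$ modulo $p$, we have $L=L^0\oplus\mathrm{Fil}^3L$. The subobject $L^0$ corresponds to an unramified $T^0\subset T$, and inertia acts on $T/T^0$ by the inverse cube of the cyclotomic character. A filtered section of $L\to L/L^0$ modulo $p^j$ must have image $\mathrm{Fil}^3L/p^j$. So \eqref{stable} holds exactly when $T\to T/T^0$ has a $G_p$-equivariant section modulo $p^j$.

The two inertial characters are distinct modulo $p$. Hence a section that is equivariant for inertia is unique, and so is $G_p$-equivariant. For the same reason a section over $\Q_p$ is integral, and one exists exactly when there is a section modulo every $p^j$. These remarks apply equally to the ordinary filtration of $\rho$. We may therefore test splitting on inertia, which lies in $G_K$.

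By Lemma \ref{lem_gal}, $T\otimes\Q_p$ is a sum of copies of $\rho\otimes\Q_p$ as a $G_K$-module. This gives the criterion for $v_1=0$. Under \eqref{irr}, the image of $\Z_p[G_K]$ under $\rho$ is the full matrix ring over $\Z_p$. So $T$ itself is a sum of copies of $\rho$, and \eqref{stable} holds exactly for $j\le e$.
\end{proof}

\section{Proofs}\label{sec_Proofs}

We begin with the results that rest on Section \ref{sec_Frob}.

\begin{proof}[Proof of Theorem \ref{thm_14}]
By \eqref{sums} and Proposition \ref{prop_M},
\[
S_r(p)=\psi h_1(0)\equiv u_1=b(p)-v_2\equiv b(p)-p^3\Lambda_2\pmod{p^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
By Propositions \ref{prop_M} and \ref{prop_split}, the matrix with rows $(u_i,v_i)$ has eigenvalues $\gamma$ and $\bar\gamma:=p^3/\gamma$. Put $\mu=u_2/(\gamma-v_2)\in\Z_p$. The characteristic equation gives $u_1-\gamma=-\mu v_1$. Hence
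\[
\psi h_1=\gamma h_1+v_1(h_2-\mu)+\Delta Q_1,\qquad\psi(h_2-\mu)=\bar\gamma(h_2-\mu)+\Delta(Q_2-\mu Q_1).
\]
The operator $\widetilde\psi$ is divisible by $p^4$ on $\Z_p\langle x\rangle$. So $Q:=(\bar\gamma-\widetilde\psi)^{-1}(Q_2-\mu Q_1)$ exists in $p\Z_p\langle x\rangle$. It lies in $\cO$, because $\bar\gamma Q=Q_2-\mu Q_1+\widetilde\psi Q$. The element $h:=h_2-\mu+\Delta Q$ satisfies $\psi h=\bar\gamma h$, and $h\ne0$ by Lemma \ref{lem_red}.

Put $z_N=\sum_{k<N}h(k)A(k)\in\Z_p$. These numbers are not all zero. By \eqref{sums} and $p^3\mid v_1$,
\[
z_{pN}=\bar\gamma z_N,\qquad S_r(pN)-\gamma S_r(N)\equiv v_1z_N\pmod{p^4N^4\Z_p}.
\]
It follows that
\[
S_r(Np^s)-\gamma S_r(Np^{s-1})\equiv v_1\bar\gamma^{\,s-1}z_N\pmod{p^{4s}}.
\]
This proves the formula for $\nu(s)$, with
\[
e^*=\ord_pv_1-3+\min_N\ord_pz_N.
\]
Assertions (1) and (3) now follow from Proposition \ref{prop_split} and the congruence $v_1\equiv p^3\Lambda_1\pmod{p^4}$.

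For (2) we must show that some $z_N$ is a unit. Modulo $p$,
\begin{equation}\label{z}
z_1\equiv-\mu,\qquad z_2-z_1\equiv(1+\lambda-\mu)A(1),\qquad z_3-z_2\equiv(4+2\lambda-\mu)A(2).
\end{equation}
If $p>2d$, then $A(1)$ and $A(2)$ are units, and these three quantities cannot all vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_FM}]
Here $K=\Q(i)$. The forms $f_1$ and $f_2$ have the same representation of $G_K$, so we may check \eqref{irr} for $f_1$. If its reduction were reducible on $G_\Q$, the two characters would be unramified at $2$, since $16$ does not divide the level. By ordinarity they would be the trivial character and the cube of the cyclotomic character, up to duality. Then $-4=a(3)\equiv1+3^3\pmod p$, which is false. If the reduction became reducible only on $G_K$, it would be induced from $K$. Then $a(3)\equiv0\pmod p$, which is also false. So \eqref{irr} holds.

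Theorem \ref{thm_exact} gives $e^*=e$ for $p>8$. For $p=7$ the same follows from \eqref{z}, since $(1+\lambda)A(1)=69/1024$ is a unit. This shows that (1) and (2) are equivalent.

The forms $f_1$ and $f_2$ have the same $e$. Apply Theorem \ref{thm_exact}(3) to $(\frac12,\frac12)$, where $m=n=\frac{p-1}2$. The formula of Gutnik and Nesterenko \cite{Ne} states that $\sum_{k\ge1}\cR_{n,n}'(-k)=2(\mathcal A_n\zeta(3)-\mathcal B_n)$. So $\Lambda_1=2(\frac13B_{p-3}\mathcal A_n-\mathcal B_n)$, which gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_CM}]
The representation of $f_r=\eta_3^8$ is induced from $\Q(\sqrt{-3})$, in which $p$ splits. So $p\nmid b(p)$ and $\rho|_{G_p}$ splits. By Theorem \ref{thm_exact}(1), $e^*=\infty$.
\end{proof}

We finish with the refinement of the Fuselier--McCarthy congruence. Its proof does not use Section \ref{sec_Frob}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
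For $p=3$ the two claims read $\frac{69553}{65536}\equiv-131$ and $\frac{4433}{4096}\equiv-85\pmod{81}$, and both are true. Let $p\ge5$. We use the notation of Section \ref{sub_mod}, and put $\epsilon=-p/2$ and
\[
P_X(k)=\frac{(-X)_k(1+X)_k}{k!^2},\qquad F(X,Y)=\sum_{k=0}^{p-1}P_X(k)P_Y(k).
\]
The polynomial $F$ is symmetric and invariant under $X\mapsto-1-X$. We must compute $F(-\frac12,-\varrho)$.

\emph{Step 1: a recurrence.} We have the identity
\begin{equation}\label{alg}
\frac{(X+1)^3}{X+1-k}-\frac{X^3}{X+k}=(2X+1)\Bigl(k+1+\frac{k^3}{(X+1-k)(X+k)}\Bigr).
\end{equation}
Multiplying it by $2kP_X(k)$ gives
\begin{multline*}
(X+1)^3\bigl(P_{X+1}(k)-P_X(k)\bigr)-X^3\bigl(P_X(k)-P_{X-1}(k)\bigr)\\
=2(2X+1)\bigl(k(k+1)P_X(k)-k^2P_X(k-1)\bigr).
\end{multline*}
Multiply by $P_Y(k)$ and sum over $k$, using $\bigl(k(k+1)-Y(Y+1)\bigr)P_Y(k)=(k+1)^2P_Y(k+1)$. The sum telescopes to
\begin{multline}\label{rec}
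(X+1)^3\bigl(F(X+1,Y)-F(X,Y)\bigr)-X^3\bigl(F(X,Y)-F(X-1,Y)\bigr)\\
-2(2X+1)Y(Y+1)F(X,Y)=Z(X,Y),
\end{multline}
where $Z(X,Y)=2(2X+1)p^2P_Y(p)P_X(p-1)$.

Let $X,Y\in\Z_p$. Modulo $p^2$, the value $P_X(p-1)$ is $0$ if $X\not\equiv0,-1\pmod p$, and is $X$ if $p\mid X$. Hence
\begin{equation}\label{Z}
Z(X,Y)\equiv\begin{cases}0&\text{if }X\not\equiv0,-1\pmod p,\\ 2p^2XP_Y(p)&\text{if }p\mid X\end{cases}\pmod{p^4}.
\end{equation}
By Lemma \ref{lem_R}, $P_\epsilon(p)\equiv\frac14$ and $P_{-\varrho}(p)\equiv\kappa\pmod p$.

\emph{Step 2: the initial value.} Let $C=16$ for $\varrho=\frac12$ and $C=64$ for $\varrho=\frac14$. We claim that
\begin{equation}\label{init}
F(\epsilon,-\varrho)\equiv C^{(p-1)/2}\bigl(1+\tfrac14p^3B_{p-3}\bigr)\pmod{p^4}.
\end{equation}
In this step congruences are modulo $p^4$ unless stated otherwise. Put $\delta=-p\varrho$ and $l=\lfloor p\varrho\rfloor$, and let
\[
F_j=F(\delta+j,\epsilon),\qquad g_j=\frac{(1+\delta+\epsilon)_j}{(1+\delta-\epsilon)_j},\qquad d_j=F_j-g_j.
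\]
Since $\delta+l\in\{-\varrho,\varrho-1\}$, the left side of \eqref{init} is $F_l$.

For $k\ge1$ we have $P_\epsilon(k)=-\frac\epsilon k(1+\frac\epsilon k)\prod_{0<i<k}(1-\epsilon^2/i^2)$, and similarly for $P_\delta(k)$. So \eqref{harm} gives $d_0\equiv\frac13\varrho p^3B_{p-3}$. Also $F_{-1}=F(-\delta,\epsilon)\equiv1\pmod p$. From \eqref{rec} at $X=\delta$, and from the definition of $g_1$, we get
\begin{align*}
(1+\delta)^3(F_1-F_0)&\equiv2\epsilon(1+\epsilon)(1+2\delta)+2\epsilon^2\delta,\\
(1+\delta)^3(g_1-g_0)&\equiv2\epsilon\bigl((1+\delta)^2+\epsilon(1+\delta)+\epsilon^2\bigr).
\end{align*}
Thus $d_1-d_0\equiv-2\epsilon(\delta-\epsilon)^2=p^3(\frac12-\varrho)^2$.

For $1\le j<l$, both $F_j$ and $g_j$ satisfy the homogeneous form of \eqref{rec} modulo $p^4$. For $F_j$ this is \eqref{Z}, and for $g_j$ it is \eqref{alg} with $k=\epsilon$, multiplied by $2\epsilon g_j$. By induction, $p^3\mid d_j$ and $(j+1)^3(d_{j+1}-d_j)\equiv j^3(d_j-d_{j-1})$. With \eqref{quarter} we obtain
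\begin{equation}\label{dl}
d_l\equiv p^3\Bigl(\tfrac13\varrho B_{p-3}+(\tfrac12-\varrho)^2H_l^{(3)}\Bigr)
\equiv\begin{cases}\frac16p^3B_{p-3}&(\varrho=\frac12),\\[2pt]-\frac{23}{48}p^3B_{p-3}&(\varrho=\frac14).\end{cases}
\end{equation}

On the other hand, the reflection formula gives
\[
g_l=\frac{\Gp(\varrho+\epsilon)\Gp(1-\varrho+\epsilon)}{\Gp(\varrho)\Gp(1-\varrho)}\cdot\frac{\Gp(\delta-\epsilon)}{\Gp(\delta+\epsilon)}.
\]
By \eqref{mult} and \eqref{balanced},
\begin{align*}
g_l&=4^{p-1}\frac{\Gp(-p)}{\Gp(-p/2)^2}\equiv4^{p-1}\bigl(1+\tfrac1{12}p^3B_{p-3}\bigr)&&(\varrho=\tfrac12),\\
g_l&=8^{p-1}\frac{\Gp(-2p)\Gp(p/4)}{\Gp(-p)\Gp(-3p/4)}\equiv8^{p-1}\bigl(1+\tfrac{35}{48}p^3B_{p-3}\bigr)&&(\varrho=\tfrac14).
\end{align*}
Adding \eqref{dl} proves \eqref{init}.

\emph{Step 3: passage to the modular form.} Put $U_j=F(\epsilon+j,-\varrho)$. The recurrence \eqref{rec} says that $\mathcal L\bigl(\sum_{j\ge0}U_jy^{j+\epsilon}\bigr)=y^\epsilon W(y)$, where
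\[
W(y)=\epsilon^3U_0-\epsilon^3U_{-1}\,y+\sum_{j\ge0}Z(\epsilon+j,-\varrho)\,y^{j+1}.
\]
Write $y=-Cq\Upsilon$ with $\Upsilon\in1+q\Z[[q]]$, and define $w_j$ by $\Upsilon^\epsilon EW=\sum w_jq^j$. No $j+\epsilon$ is zero, so \eqref{bol} gives
\[
\sum_{j\ge0}U_jy^j=\Theta\,\Upsilon^{-\epsilon}\sum_{j\ge0}\frac{w_j}{(j+\epsilon)^3}\,q^j.
\]
Let $n=(p-1)/2$, so that $n+\epsilon=-\frac12$ and $U_n=S_{(\frac12,\varrho)}(p)$. Multiply by $y^{-n}dy/y$ and take residues, using the first identity in \eqref{bol}. We find that $(-C)^nU_n$ is the coefficient of $q^n$ in $\Upsilon^{1/2}E\sum_jw_j(j+\epsilon)^{-3}q^j$.

By \eqref{param}, $q^{1/2}\Upsilon^{1/2}E$ equals $f_2(\tau/2)$ for $\varrho=\frac12$ and $f_1(\tau/2)$ for $\varrho=\frac14$. In both cases $\Upsilon^{1/2}E=\sum_k(-1)^kb(2k+1)q^k$, with $b=a$ and $b=c$ respectively. This yields the exact identity
\begin{equation}\label{exact}
S_{(\frac12,\varrho)}(p)=C^{-n}\sum_{j=0}^n\frac{(-1)^jw_j}{(j+\epsilon)^3}\,b(p-2j).
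\end{equation}

Since $w_0=\epsilon^3U_0$, the term $j=0$ is congruent to $(1+\frac14p^3B_{p-3})b(p)$ modulo $p^4$, by \eqref{init}. For the other terms, note that $U_0\equiv U_{-1}\equiv1\pmod p$. By \eqref{Z},
\[
W\equiv p^3\bigl(-\tfrac18+(\tfrac18-\kappa)y\bigr)\pmod{(p^4,y^p)}.
\]
Also $\Upsilon^\epsilon\equiv1\pmod{(p,q^p)}$ and $C^n\equiv1\pmod p$. So for $1\le j\le n$, the number $C^{-n}w_j/p^3$ is congruent modulo $p$ to the coefficient of $q^j$ in $-\frac18E+(\frac18-\kappa)yE$. By \eqref{param} and \eqref{eis}, this coefficient is
\[
6\sigma_3(j)-36\sigma_3(\tfrac j2)\quad(\varrho=\tfrac14),\qquad2\sigma_3(j)-32\sigma_3(\tfrac j4)\quad(\varrho=\tfrac12).
\]
Dividing by $(j+\epsilon)^3\equiv j^3\pmod p$ and substituting in \eqref{exact} completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec_cr}

For $r=(\frac12,\frac14)$ and $p=7$ we have $c(7)=-24$ and $S_r(7)\equiv-24+3\cdot7^3\pmod{7^4}$, in agreement with Theorem \ref{thm_main}. Here $\Lambda_2\equiv4$ and $\Lambda_1\equiv5\pmod7$, so $\nu(s)=3s$ for every $s$. The extra power of $p$ can occur without complex multiplication. For $r=(\frac15,\frac25)$ and $p=7$ we find $7\mid\Lambda_1$, and indeed $S_r(7)\equiv349\equiv\gamma\pmod{7^4}$.

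We have not shown that $e^*$ is finite at every ordinary prime in the thirteen cases without complex multiplication. By Theorem \ref{thm_exact}, this is equivalent, for these forms and $p>5$, to Greenberg's question of whether local splitting forces complex multiplication (see \cite{GV}). Nor have we shown that the correction terms in Theorem \ref{thm_main} are nonzero for infinitely many $p$. Finally, it would be interesting to write $\Lambda_2$ as a convolution of the coefficients of $f_r$ in the other twelve cases.

\end{document}
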